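\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mcal}{\mathcal}

\title{Sharp upper bounds on highness notions below PA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp forms of two theorems of Liu on highness notions.
First, every discrete covering instance, of any complexity, has a solution that computes no 1-random real.
Second, for every homogeneous tree, we determine exactly which distributions of a martingale guarantee a majorant that computes no path through the tree. A distribution works for all homogeneous trees without a computable path if and only if it has a computable modulus of uniform integrability. In particular, every martingale of finite variance has a majorant that is not of PA degree, as Liu conjectured.
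Third, strong continuous covering does not imply High(CR,MLR), and continuous covering does not imply computing a perfect tree of 1-random reals. This answers questions of Greenberg, Miller and Nies and of Barmpalias and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

A highness notion says that an oracle is strong enough to perform a certain task. In algorithmic randomness the task is often to cover a small c.e.\ object by a small object that the oracle computes. A PA degree can do this by compactness, and one wants to know how much of its strength is needed. We study this for the following notions (see \cite{DH} for background).

An oracle $D$ is High(CR,MLR) if computable randomness relative to $D$ implies 1-randomness \cite{FSY}. Kastermans, Lempp and Miller proved that in this case a single $D$-computable martingale succeeds on all reals that are not 1-random (see \cite{BM}). Greenberg, Miller and Nies \cite{GMN} introduced three covering properties. For $X\subseteq\omega\times\omega$ let $\wt(X)=\sum_{(n,m)\in X}2^{-n}$. For closed $C\subseteq 2^\omega$ let $T_C$ be the tree of initial segments of members of $C$. Call $C$ \emph{locally positive} if it is nonempty and has positive measure above every node of $T_C$.

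\begin{definition}[\cite{GMN}]
A \emph{discrete covering instance} is a set $X$ of finite weight, and its \emph{solutions} are its supersets of finite weight. An oracle has the \emph{discrete covering property} if it computes a solution of each c.e.\ instance. It has the \emph{continuous covering property} if, for each $\Pi^0_1$ class $P$ of positive measure, it computes $T_C$ for some closed $C\subseteq P$ of positive measure. For the \emph{strong continuous covering property}, $C$ must be locally positive.
\end{definition}

By \cite{FSY,GMN},
\begin{equation}\label{chain}
\begin{gathered}
\text{PA}\ \Rightarrow\ \text{High(CR,MLR)}\ \Rightarrow\ \text{strong continuous covering}\\
\Rightarrow\ \text{continuous covering}\ \Rightarrow\ \text{discrete covering}.
\end{gathered}
\end{equation}
Strong continuous covering does not imply PA \cite{GMN}; see also the independent work of Barmpalias and Wang \cite{BW}. Liu \cite{Liu} proved that the first and the last implication in \eqref{chain} are strict. We strengthen both of his theorems, and we show that the other two implications are strict as well.

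Liu's first theorem gives an oracle that solves all c.e.\ discrete covering instances and computes no 1-random real. The proof follows an effective approximation to the weight of the instance. Theorem \ref{thDC} removes the effectiveness hypothesis: \emph{every} instance has a solution that computes no 1-random real.

Liu's second theorem concerns a sequence of bounded martingales with initial capitals tending to zero, and a homogeneous binary tree with no computable path. It gives a martingale that majorizes infinitely many terms of the sequence and computes no path. Some hypothesis on the martingales is needed, since there is a c.e.\ martingale all of whose majorants have PA degree \cite{GMN}. Liu conjectured that finite variance is enough to avoid PA degrees. Theorem \ref{thM} proves his theorem for martingales with a computable modulus of uniform integrability, which confirms the conjecture. No weaker hypothesis on the distribution of the martingales suffices (Corollary \ref{corexact}). More generally, Theorem \ref{thexact} decides the problem for every pair of a distribution and a homogeneous tree.

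Greenberg, Miller and Nies asked whether (strong) continuous covering implies High(CR,MLR). Theorem \ref{thCC}(1) shows that it does not. Barmpalias and Zhang \cite{BZ} asked whether a pruned tree of incompressible strings with infinitely many paths must compute a perfect such tree. They gave a negative answer for reductions with computably bounded use. Theorem \ref{thCC}(2) gives a negative answer for all Turing reductions, with a tree of positive measure. It also separates the two continuous covering properties.

Several ideas come from earlier work. Replacing the true instance by a $\Pi^0_1$ class of instances, and merging members of that class to force divergence, is Liu's method \cite{LiuRT,Liu}. So is the repeated use of concentration of measure in Section \ref{secDC}. The case distinction on atoms in Section \ref{secexact} is from \cite{GMN}. Small sets that meet every tree of a compact class are also used in \cite{BZ}. To handle arbitrary instances in Sections \ref{secDC} and \ref{secCC}, we first prove noneffectively, using the true instance, that a suitable small finite set of strings exists. We then find such a set by a search that does not mention the instance.

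\textbf{Notations.}
The empty string is $\bot$. We write $[\sigma]$ and $[V]$ for the open sets generated by a string and by a set of strings, and $C\uhr_m=\{x\uhr_m:x\in C\}$. Lebesgue measure is $\lambda$, and $\lambda(A|\sigma)=2^{|\sigma|}\lambda(A\cap[\sigma])$. For a set $V$ of strings, $\|V\|=\sum_{\sigma\in V}2^{-|\sigma|}$. A string $\sigma$ is \emph{$c$-compressible} if $K(\sigma)<|\sigma|-c$. Thus a real is 1-random iff, for some $c$, it has no $c$-compressible initial segment.

A martingale is a function $M:2^{<\omega}\to\mathbb R^{\ge0}$ with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. Kolmogorov's inequality says that the reals above $\sigma$ on which $M$ reaches $r$, at or after $\sigma$, have relative measure at most $M(\sigma)/r$. A \emph{majorant} of $M$ is a rational-valued martingale $S\ge M$. The restriction to rational values loses nothing, since an oracle that computes a martingale also computes a rational-valued one above it.

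For rational $\eta>0$, the martingales with $M(\bot)\le\eta$ form an effectively compact subset of $\prod_\sigma[0,2^{|\sigma|}\eta]$. So universal quantification over them preserves $\Sigma^0_1$ relations, and a nonempty $\Pi^{0,Y}_1$ subclass has a member computable from any set of PA degree over $Y$.

\section{Arbitrary discrete covering instances vs 1-randomness}\label{secDC}

\begin{theorem}\label{thDC}
Every $X\subseteq\omega\times\omega$ with $\wt(X)<\infty$ has a superset $G$ with $\wt(G)<\infty$ that computes no 1-random real.
\end{theorem}

The case $A=\emptyset$ of the next corollary is \cite[Theorem 2.1]{Liu}.

\begin{corollary}\label{corDC}
For every $A$ there is a set $G$ of finite weight that contains all but finitely many elements of each $A$-c.e.\ instance and computes no 1-random real.
\end{corollary}
\begin{proof}
Delete a finite part of the $i$-th instance so that the rest has weight at most $2^{-i}$. Apply the theorem to the union of what remains.
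\end{proof}

\begin{remark}
The theorem fails for computable randomness. Identify strings with numbers and let $X=\{(n,\sigma):n\ge K^{\emptyset'}(\sigma)\}$. By the Kraft--Chaitin theorem, every solution $G$ satisfies $K^G\le K^{\emptyset'}+O(1)$. Hence $G$ is high \cite{KMS}, and so it computes a computably random real \cite{NST}.
\end{remark}

\subsection{Proof of Theorem \ref{thDC}}

We use the following standard fact here and in Section \ref{secCC}.

\begin{lemma}\label{lemKC}
Let $\mcal V$ be a c.e.\ family of finite sets of strings with $\inf_{V\in\mcal V}\|V\|=0$. For every $c$, some member of $\mcal V$ contains only $c$-compressible strings.
\end{lemma}
\begin{proof}
For $i\ge1$ search for $V_i\in\mcal V$ with $\|V_i\|\le4^{-i}$. Since $\sum_i2^i\|V_i\|\le1$, the Kraft--Chaitin theorem gives $K(\sigma)\le|\sigma|-i+O(1)$ for $\sigma\in V_i$.
\end{proof}

Identify $\omega\times\omega$ computably with $\omega$, and regard binary strings as finite sets. A \emph{condition} is a pair $(X,a)$ with $\wt(X)<\infty$ and $a>0$. Its \emph{candidates} are the sets $Y\supseteq X$ with $\wt(Y\setminus X)\le a$. They form a nonempty closed subset of $2^\omega$. Extension of conditions means inclusion of their sets of candidates. A condition \emph{forces} a requirement if all its candidates satisfy it. For $c\in\omega$ and a $\{0,1\}$-valued functional $\Psi$, the requirement is
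\[
\mcal R_{\Psi,c}:\quad \Psi^G\text{ is partial or has a $c$-compressible initial segment.}
\]
By compactness, a descending sequence of conditions has a common candidate. So it suffices to show that every condition has an extension forcing $\mcal R_{\Psi,c}$.

Suppose that $(X,a)$ has none. Let $Y\supseteq X$ satisfy $\wt(Y\setminus X)<a$, and let $n\in\omega$. For all small $\delta$, the condition $(Y,\delta)$ extends $(X,a)$ and its candidates agree with $Y$ below $n$. Therefore every such $Y$ has these two properties.
\begin{itemize}
\item[(A)] No convergent initial segment of $\Psi^Y$ is $c$-compressible.
\item[(B)] For all $n$ and $\delta>0$ there is $Y'\supseteq Y$ such that $Y'\uhr_n=Y\uhr_n$, $\wt(Y'\setminus Y)\le\delta$ and $\Psi^{Y'}$ is total.
\end{itemize}
Fix a rational $\eta>0$ with $20\eta<a$. Say that a string $\tau$ \emph{hits} $V$ if some convergent initial segment of $\Psi^\tau$ belongs to $V$.

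\begin{lemma}\label{lemDC}
For every $r$ there is a finite $V$ with $\|V\|\le(2/3)^r$ such that, whenever $\wt(Z)\le\eta$, some string $\tau\supseteq(X\cup Z)\uhr_{|\tau|}$ with $\wt(\tau\setminus X)\le16\eta$ hits $V$.
\end{lemma}

Assume the lemma, and choose a finite $F\subseteq X$ with $\wt(X\setminus F)\le\eta$. Let $\mcal V$ consist of the finite sets $V$ such that, whenever $\wt(Z)\le\eta$, some $\tau\supseteq(F\cup Z)\uhr_{|\tau|}$ with $\wt(\tau\setminus F)\le17\eta$ hits $V$. The sets $Z$ range over a $\Pi^0_1$ class, so $\mcal V$ is c.e. It contains the sets given by Lemma \ref{lemDC}. By Lemma \ref{lemKC}, some $V\in\mcal V$ contains only $c$-compressible strings.

Take the string $\tau$ for this $V$ and for $Z=X\setminus F$. Then $Y=\tau\cup X$ has $\tau$ as an initial segment, and $\wt(Y\setminus X)\le17\eta<a$. This contradicts (A). It remains to prove Lemma \ref{lemDC}.

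\subsection{A small common member of large families}

Call a family of subsets of a finite set $I$ \emph{large} if it is closed under supersets and contains $W$ or $I\setminus W$ for each $W\subseteq I$. The next lemma is a quantitative form of a result in \cite[Section 2.2]{Liu}.

\begin{lemma}\label{lemlarge}
If $|I|\ge36p^2$, then any $p$ large families have a common member of size at most $2|I|/3$.
\end{lemma}
\begin{proof}
Let $W\subseteq I$ be uniformly random. For a large family $\mcal A$ let $d(W)=\min_{A\in\mcal A}|A\setminus W|$. Changing one element of $W$ changes $d$ by at most $1$, so $\operatorname{Var}(d)\le|I|/4$ by the Efron--Stein inequality. Since $\mathbb P(d=0)\ge1/2$, we also have $\operatorname{Var}(d)\ge(\mathbb Ed)^2/2$. Hence $\mathbb Ed\le\sqrt{|I|}$. For each family add to $W$ a member attaining the minimum. The result lies in all the families, and its expected size is at most $|I|/2+p\sqrt{|I|}\le2|I|/3$.
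\end{proof}

\subsection{Proof of Lemma \ref{lemDC}}

We define $0=n_0<n_1<\cdots$, $0=\ell_0<\ell_1<\cdots$ and sets $W_j$. The construction need not be effective. The \emph{$j$-th block} of a sequence is its restriction to $[\ell_j,\ell_{j+1})$.

Suppose that $n_j$ and $\ell_j$ are defined. A \emph{state} is a string $\tau\in2^{n_j}$ with $\tau\supseteq X\uhr_{n_j}$ and $\wt(\tau\setminus X)\le16\eta$. Let $p$ be the number of pairs $(\tau,\Delta)$, where $\tau$ is a state and $\Delta\in\{\eta2^{-i}:i\le j\}$. Choose $\ell_{j+1}$ so that the set $I$ of possible $j$-th blocks has at least $36p^2$ elements.

Let $\mcal A_{\tau,\Delta}$ consist of the sets $W\subseteq I$ with the following property. For every $Z\subseteq[n_j,\infty)$ with $\wt(Z)\le\Delta$, there is $\tau'\succeq\tau$ such that
\begin{equation}\label{eqround}
\begin{gathered}
\tau'\supseteq(X\cup Z)\uhr_{|\tau'|},\qquad \wt(\tau'\setminus(X\cup\tau))\le3\Delta,\\
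\Psi^{\tau'}\uhr_{\ell_{j+1}}\text{ converges and its $j$-th block is in }W.
\end{gathered}
\end{equation}

This family is large. It is clearly closed under supersets. Suppose that $Z_0$ and $Z_1$ witness that neither $W$ nor $I\setminus W$ belongs to it. The set $Y=\tau\cup X\cup Z_0\cup Z_1$ satisfies $\wt(Y\setminus X)\le18\eta<a$. Apply (B) with $n=n_j$ and $\delta=\Delta$. A long initial segment of the resulting $Y'$ satisfies \eqref{eqround} for $(Z_0,W)$ or for $(Z_1,I\setminus W)$, a contradiction.

By Lemma \ref{lemlarge}, choose $W_j$ in all the families $\mcal A_{\tau,\Delta}$ with $|W_j|\le2|I|/3$. For each $(\tau,\Delta)$ the sets $Z$ range over a compact class, and each $\tau'$ satisfies \eqref{eqround} for a clopen class of them. So we can choose $n_{j+1}>n_j$ such that, for $W=W_j$, the string $\tau'$ can always be taken of length at most $n_{j+1}$.

Let $V$ be the set of strings of length $\ell_r$ whose $j$-th block is in $W_j$ for all $j<r$. Then $\|V\|\le(2/3)^r$. Given $Z$ with $\wt(Z)\le\eta$, put $Z_j=Z\cap[n_j,n_{j+1})$. Let $\Delta_j$ be the least member of $\{\eta2^{-i}:i\le j\}$ that is at least $\wt(Z_j)$. Then
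\[
\sum_j\Delta_j\le\sum_j\big(2\wt(Z_j)+\eta2^{-j}\big)\le4\eta .
\]
Start with $\tau_0=\bot$. Given the state $\tau_j$, take $\tau'$ as in \eqref{eqround} for $\tau_j,\Delta_j,Z_j,W_j$. Extend it to $\tau_{j+1}\in2^{n_{j+1}}$ by copying $X\cup Z$. This step adds weight at most $4\Delta_j$ outside $X$. The total is at most $16\eta$, so $\tau_{j+1}$ is again a state. The string $\tau_r$ contains $(X\cup Z)\uhr_{n_r}$ and hits $V$. This proves Lemma \ref{lemDC} and Theorem \ref{thDC}.\qed

\section{The exact strength of majorizing a martingale}\label{secM}

A tree $T\subseteq k^{<\omega}$, where $k\in\omega$, is \emph{homogeneous} if its set of paths has the form $\prod_xB_x$ with $\emptyset\ne B_x\subseteq k$. No effectiveness is assumed.

A martingale $M$ corresponds to the measure $\mu_M$ with $\mu_M[\sigma]=2^{-|\sigma|}M(\sigma)$. Define the \emph{tail} of $M$ by
\[
t_M(r)=\sup_n\,2^{-n}\sum_{\sigma\in2^n}(M(\sigma)-r)^+\qquad(r\ge0).
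\]
This is the supremum of $\mu_M(A)-r\lambda(A)$ over clopen sets $A$, and hence over Borel sets $A$. So if $\mu_M=f\lambda+\nu$ with $\nu$ singular, then
\begin{equation}\label{eqtail}
t_M(r)=\int(f-r)^+\,d\lambda+\nu(2^\omega).
\end{equation}
Thus the tail records exactly the initial capital of $M$ and the distribution of its almost sure limit $f$.

A function $h:\omega\to\omega$ is a \emph{modulus} for $M$ if $t_M(h(j))\le2^{-j}$ for all $j$. A modulus exists iff $\nu=0$, that is, iff $M$ is \emph{uniformly integrable}. A bounded martingale has a constant modulus, so the next theorem contains \cite[Theorem 3.1]{Liu}.

\begin{theorem}\label{thM}
Let $M_0,M_1,\dots$ be uniformly integrable martingales with $\liminf_nM_n(\bot)=0$. Let $T_0,T_1,\dots$ be homogeneous trees, and let $Z$ compute no path through any $T_j$. Suppose that
\begin{itemize}
\item[(a)] each $M_n$ has a $Z$-computable modulus (not necessarily uniformly in $n$), or
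\item[(b)] $Z$ has PA degree.
\end{itemize}
Then $M_0$ has a majorant $S$ such that $S\ge M_n$ for infinitely many $n$ and $S$ computes no path through any $T_j$.
\end{theorem}

In terms of the tail, (a) and (b) are the only ways to avoid a tree.

\begin{theorem}\label{thexact}
For every martingale $M$ and every homogeneous tree $T$, the following are equivalent.
\begin{enumerate}
\item Every martingale with the same tail as $M$ has a majorant that computes no path through $T$.
\item $M$ is uniformly integrable, and either some modulus for $M$ or some set of PA degree computes no path through $T$.
\end{enumerate}
\end{theorem}

The case $\varphi(r)=r$ of the next corollary is Liu's conjecture.

\begin{corollary}
Let $\varphi\ge0$ be computable, nondecreasing and unbounded. If $\sup_n2^{-n}\sum_{\sigma\in2^n}M(\sigma)\varphi(M(\sigma))<\infty$, then $M$ has a majorant that is not of PA degree.
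\end{corollary}
\begin{proof}
If $b$ bounds the supremum, then $t_M(r)\le b/\varphi(r)$ whenever $\varphi(r)>0$. So $M$ has a computable modulus. Apply Theorem \ref{thexact} to the tree of $\{0,1\}$-valued diagonally noncomputable (DNC) functions.
\end{proof}

\begin{corollary}\label{corexact}
A martingale $M$ satisfies item (1) of Theorem \ref{thexact} for all homogeneous binary trees without a computable path if and only if $M$ has a computable modulus.
\end{corollary}
\begin{proof}
By Theorem \ref{thexact}, we need only find a suitable tree when $M$ is uniformly integrable and has no computable modulus. Let $h$ be the pointwise least modulus. No computable function majorizes $h$. Let $B_{\langle e,n\rangle}=\{0,1\}\setminus\{\Phi_e(\langle e,n\rangle)\}$ if this computation halts within $h(n)$ steps, and let $B_{\langle e,n\rangle}=\{0,1\}$ otherwise.

If $\Phi_e$ is total, then its running time on $\langle e,n\rangle$ is below $h(n)$ for some $n$. So the tree has no computable path. But every modulus majorizes $h$ and hence computes a path, and every set of PA degree computes a path too. Thus item (2) fails.
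\end{proof}

\begin{remark}
The hypotheses on the trees cannot be dropped. Let $(U_n)$ be a universal Martin-L\"of test and $M_n(\sigma)=n\lambda(U_n|\sigma)$. Any martingale above infinitely many $M_n$ is High(CR,MLR). By \cite{GMN}, it computes a path through every computable tree of positive measure, and an $h$-bounded DNC function for every computable order $h\ge2$. So both homogeneity and the constant bound $k$ are needed.
\end{remark}

\subsection{Placing a small remainder in a $\Pi^0_1$ class}

We define a set $\mcal I$ of oracles computable from $Z$, and a class $\mcal C$ of martingales.

In case (a), let $\mcal I=\{Z\}$, and let $\mcal C$ consist of the martingales with a $Z$-computable modulus.

In case (b), we use the density theorem for PA degrees \cite{Si}: if $Z$ is PA over $Y$, then $Z$ is PA over some set that is PA over $Y$. It gives $\mcal I=\{Y_0,Y_1,\dots\}$ with each $Y_i\le_TZ$ and $Y_{i+1}$ of PA degree over $Y_i$. Let $\mcal C$ consist of the sums $U+N$ of martingales, where $U$ is uniformly integrable and $N$ is computable from some $Y_i$.

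In both cases $\mcal C$ contains each $M_n$ and is closed under addition. In case (a) the latter follows from $t_{M+N}(r+r')\le t_M(r)+t_N(r')$.

\begin{lemma}\label{lemrem}
Let $M\in\mcal C$ and let $\eta>0$ be rational. There are $Y\in\mcal I$, a $Y$-computable $L\in\mcal C$, a $\Pi^{0,Y}_1$ class $Q$ of martingales of initial capital at most $\eta$, and $R\in Q\cap\mcal C$, such that:
\begin{enumerate}
\item $M\le L+R$ and $(L+R)(\bot)\le M(\bot)+\eta$;
\item every nonempty $\Pi^{0,Y}_1$ subclass of $Q$ meets $\mcal C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=U+N$, where $U$ is uniformly integrable and $N$ is computable from some $Y\in\mcal I$. In case (a) take $N=0$. Let $f$ be the density of $\mu_U$. Choose a rational-valued $g\ge0$, depending on finitely many bits, with $\int|f-g|\,d\lambda\le\eta$. Let $L$ be the sum of $N$ and the martingale with density $g$. Let $R$ be the martingale with density $(f-g)^+$. Then $R(\bot)\le\eta$ and $R\le U$. Item (1) holds because $g+(f-g)^+=\max(f,g)$.

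In case (a), let $h\le_TZ$ be a modulus for $M$. Let $Q$ consist of the martingales of initial capital at most $\eta$ for which $h$ is a modulus. This is a $\Pi^{0,Z}_1$ class, and $R\in Q\subseteq\mcal C$.

In case (b), let $Q$ consist of all martingales of initial capital at most $\eta$. If $Y=Y_i$, then $Y_{i+1}$ computes a member of each nonempty $\Pi^{0,Y}_1$ subclass.
\end{proof}

\subsection{Proof of Theorem \ref{thM}}

A \emph{finite martingale} is a rational-valued martingale on some $2^{\le n}$. A \emph{condition} is a pair $(s,M)$, where $s$ is a finite martingale, $M\in\mcal C$, and $s>M$ on the domain of $s$. A condition $(s',M')$ \emph{extends} $(s,M)$ if $s'\supseteq s$ and $M'\ge M$.

We can always extend $s$ by one level, dividing the surplus at each leaf between its two children. Also, if $s$ has domain $2^{\le n}$ and $M\le M'\in\mcal C$, then $(s,M')$ is a condition provided that
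\begin{equation}\label{eqmargin}
M'(\bot)-M(\bot)<2^{-n}\min_{|\sigma|\le n}\big(s(\sigma)-M(\sigma)\big).
\end{equation}
This holds because $M'-M$ is a nonnegative martingale. In particular, $(s,M+M_i)$ is a condition for infinitely many $i$.

Start from a condition $(s,M_0)$ and take both kinds of step infinitely often. The union $S$ of the first components is a rational-valued martingale, strictly above all second components. So $S\ge M_0$, and $S\ge M_i$ for infinitely many $i$. The theorem follows by interleaving the steps given by the next lemma.

\begin{lemma}
Let $T$ be one of the trees $T_j$ and let $\Psi$ be a functional. Every condition $(s,M)$ has an extension $(s',M')$ such that $\Psi^S$ is not a path through $T$ for any rational-valued martingale $S\supseteq s'$ with $S>M'$.
\end{lemma}
\begin{proof}
Let $\prod_xB_x\subseteq k^\omega$ be the set of paths through $T$. Choose a rational $\eta>0$ such that $(k+1)\eta$ is less than the right side of \eqref{eqmargin}. Take $Y,L,Q,R$ from Lemma \ref{lemrem}. For $x\in\omega$ and $i<k$, let $Q_{x,i}$ consist of those $R'\in Q$ for which no finite martingale $s'\supseteq s$ satisfies
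\[
s'>L+R'\text{ on the domain of }s'\qquad\text{and}\qquad\Psi^{s'}(x)\downarrow=i.
\]
These classes are uniformly $\Pi^{0,Y}_1$.

\textbf{Case 1}: for every $x$ there is $i<k$ with $Q_{x,i}=\emptyset$.

Then $Y$ computes a function $g$ with $Q_{x,g(x)}=\emptyset$ for all $x$. Since $Y\le_TZ$, there is $x$ with $g(x)\notin B_x$. As $R\notin Q_{x,g(x)}$, some $s'\supseteq s$ satisfies $s'>L+R\ge M$ and $\Psi^{s'}(x)\downarrow=g(x)$. The condition $(s',M)$ is as required.

\textbf{Case 2}: for some $x$, all the classes $Q_{x,i}$ are nonempty.

Choose $R_i\in Q_{x,i}\cap\mcal C$ and let $M'=L+R+\sum_{i<k}R_i$. Then $M\le M'\in\mcal C$ and \eqref{eqmargin} holds, so $(s,M')$ extends $(s,M)$. Suppose that $S\supseteq s$, $S>M'$ and $\Psi^S(x)\downarrow=i<k$. Then a finite part of $S$ contradicts $R_i\in Q_{x,i}$. So $(s,M')$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{thexact}}\label{secexact}

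Martingales with the same tail have the same moduli. Hence (2) implies (1), by Theorem \ref{thM} with $M_n=0$ for $n\ge1$.

Assume (1), and write $\mu_M=f\lambda+\nu$ as in \eqref{eqtail}. A majorant $S$ computes every atom $x$ of $\mu_S$: once $\mu_S[x\uhr_n]<2\mu_S\{x\}$, the real $x$ always follows the heavier child.

Suppose that $\nu\ne0$. Replace $\nu$ by a point mass of the same size at a real that computes a path through $T$. By \eqref{eqtail} the tail is unchanged, and now every majorant computes a path. This contradicts (1), so $M$ is uniformly integrable.

Let $W$ be a computable tree whose paths are the $\{0,1\}$-valued DNC functions, and fix a path $y$ through $W$. The map $\pi(x)=\sum_n|x(n)-y(n)|2^{-n-1}$ is measure preserving from $2^\omega$ to $[0,1]$, and it sends $[y\uhr_n]$ onto $[0,2^{-n}]$. Let $f^*$ be the nonincreasing function on $(0,1)$ with the same distribution as $f$. The martingale with density $f^*\circ\pi$ has the same tail as $M$. Let $S$ be a majorant of it that computes no path through $T$.

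If $S$ has PA degree, then (2) holds. Otherwise no path through $W$ is an atom of $\mu_S$. Then for each $j$ the tree $\{\sigma\in W:\mu_S[\sigma]\ge2^{-j}\}$ is finite, and $S$ computes a level $n=n(j)\ge1$ at which it is empty. Hence
\[
\int_0^{2^{-n}}f^*\le\mu_S[y\uhr_n]<2^{-j}.
\]
As $f^*$ is nonincreasing, $f^*\le2^n$ on $[2^{-n},1)$. It follows that $t_M(2^n)\le2^{-j}$. So $j\mapsto2^{n(j)}$ is a modulus for $M$. It is computable from $S$, so it computes no path through $T$.\qed

\section{Continuous covering vs High(CR,MLR) and perfect trees}\label{secCC}

A nonempty tree is \emph{perfect} if each node has two incomparable extensions in it.

\begin{theorem}\label{thCC}
Let $P_0,P_1,\dots$ be arbitrary closed sets of positive measure.
\begin{enumerate}
\item There is a locally positive closed $G\subseteq P_0$ such that $T_G$ is not High(CR,MLR), and $T_G$ computes the tree of a locally positive closed subset of each $P_i$.
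\item There is a closed $G\subseteq P_0$ of positive measure such that $T_G$ computes no perfect tree all of whose paths are 1-random, and $T_G$ computes the tree of a closed subset of positive measure of each $P_i$.
\end{enumerate}
\end{theorem}

\begin{corollary}
No implication in \eqref{chain} reverses.
\end{corollary}
\begin{proof}
The first and the last are treated in \cite{Liu}. For the others, let the $P_i$ list the $\Pi^0_1$ classes of positive measure. Some $P_i$ contains only 1-random reals, and the tree of a locally positive set is perfect. So the oracle in (2) does not have the strong continuous covering property.
\end{proof}

Taking $P_0$ to be the set of reals with no $1$-compressible initial segment answers the question of \cite{BZ}.

\begin{corollary}
There is a tree of positive measure, with no dead ends and no $1$-compressible node, that computes no perfect tree all of whose paths are 1-random.
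\end{corollary}

\subsection{Proof of Theorem \ref{thCC}}\label{secframe}

Let $q>0$. A pair $(B,S)$ of sets of strings is \emph{$q$-thick} if $B$ contains at least a fraction $q$ of the strings of each length and, for all $\sigma\in B$ and $\ell\ge|\sigma|$, the set $S$ contains at least a fraction $q$ of the extensions of $\sigma$ of length $\ell$. The first step of the next proof is a familiar argument (compare \cite{BM}).

\begin{lemma}\label{lemthick}
Every High(CR,MLR) oracle computes, for some rational $q>0$ and some $c$, a $q$-thick pair $(B,S)$ such that $S$ has no $c$-compressible member.
\end{lemma}
\begin{proof}
The oracle computes a positive rational-valued martingale $N$ that succeeds on all reals that are not 1-random. We claim that there are $\rho$, $c$ and a rational $\beta>1$ such that every $c$-compressible $\sigma$ has a prefix $\sigma'$ with $N(\rho\sigma')\ge\beta^2N(\rho)$.

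Suppose not. Given $\rho_i$, choose $c$ so large that $\rho_i\sigma$ is $i$-compressible whenever $\sigma$ is $c$-compressible. Let $\rho_{i+1}=\rho_i\sigma$, where $\sigma$ is a counterexample for $\rho_i$, $c$ and $\beta=1+2^{-i}$. The limit of the $\rho_i$ is not 1-random, yet $N$ is bounded along it. This proves the claim.

Let $B$ consist of the $\sigma$ with $N(\rho\sigma')<\beta N(\rho)$ for all $\sigma'\preceq\sigma$. Define $S$ in the same way with $\beta^2$ in place of $\beta$. By Kolmogorov's inequality, $(B,S)$ is $(1-1/\beta)$-thick.
\end{proof}

Let $\Gamma$ be a machine that enumerates two sets of strings $B^D,S^D$ from the oracle $T_D$. In part (1), given a rational $q>0$, call $D$ \emph{good} if $(B^D,S^D)$ is $q$-thick. In part (2), use only machines that enumerate the two sets identically, and call $D$ \emph{good} if $S^D$ is a perfect tree. The requirements, one for each $\Gamma$ and $c$ (and $q$), are
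\[
\mcal R:\quad G\text{ is not good, or $S^G$ has a $c$-compressible member.}
\]
They suffice for (1) by Lemma \ref{lemthick}. They suffice for (2) by the Baire category theorem: a perfect tree with only 1-random paths has, for some $c$, a node that is comparable with no $c$-compressible node.

A \emph{condition} is a triple $(C,R,a)$, where $C$ is closed and locally positive, $0<a<\lambda(C)$, and $R$ is a finite tuple of reals, also regarded as a set. In part (1), $R$ is always empty. In part (2), $R$ must be \emph{typical}. This notion is defined in Section \ref{sectyp} without reference to conditions. The empty tuple is typical, and almost every extension of a typical tuple by a given number of reals is typical.

The \emph{candidates} of $(C,R,a)$ are the sets $D\cup R$ with $D\subseteq C$ closed and $\lambda(C\setminus D)\le a$. A condition \emph{forces} $\mcal R$ if all its candidates satisfy it. A condition $(C_1,R_1,a_1)$ \emph{extends} $(C,R,a)$ if $C_1\subseteq C$, $\lambda(C\setminus C_1)+a_1\le a$, and $R_1$ is $R$ followed by finitely many points of $C$. For a descending sequence of conditions, $G=\bigcap_t(C_t\cup R_t)$ is a candidate of each of them.

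We \emph{freeze} level $m$ by decreasing $a$ below $\lambda(C\cap[\rho])$ for all $\rho\in C\uhr_m$. Afterwards every candidate has positive measure above each such $\rho$. For a closed set $Z$ of positive measure, let $\ker Z$ be the support of the restriction of $\lambda$ to $Z$. This is a locally positive closed subset of $Z$ of the same measure.

Start with $C=\ker P_0$ and $R$ empty, and freeze level $t$ at step $t$. Then $\lambda(G)>0$, and in part (1) the set $G$ is locally positive.

To deal with $P_i$, use the Lebesgue density theorem to find $\sigma$ with $2^{-|\sigma|}<a$, $[\sigma]\cap R=\emptyset$ and $\lambda(C|\sigma)+\lambda(P_i)>1$. Replace $C$ by
\[
\ker\big((C\setminus[\sigma])\cup(C\cap\{\sigma x:x\in P_i\})\big),
\]
decrease $a$ to obtain an extension, and freeze level $|\sigma|$. Then $\{x:\sigma x\in G\}$ is a closed subset of $P_i$ of positive measure. It is locally positive if $G$ is, and $T_G$ computes its tree. So the theorem follows from the next lemma.

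\begin{lemma}\label{lemforce}
Every condition has an extension forcing a given requirement $\mcal R$.
\end{lemma}

Suppose that $(C,R,a)$ has none. From now on we absorb $R$ into the notation, so that $B^D$, $S^D$ and ``$D$ is good'' refer to $D\cup R$.

A \emph{level set of height $m$} is a nonempty $F\subseteq2^m$. Let $B^F,S^F$ be what $\Gamma$ enumerates from the tree of $[F]\cup R$ within $m$ steps and before any query of length greater than $m$. Then $B^D$ is the increasing union of the sets $B^{D\uhr_m}$, and likewise for $S^D$.

In part (1), call only the empty tuple \emph{allowed}. In part (2), a tuple $R'$ of points of $C$ is allowed if $RR'$ is typical. By considering the extensions $(D,R,\delta)$ and $(\ker Z,RR',\delta)$ for small $\delta$, we obtain the following.
\begin{itemize}
\item[(A)] If $D\subseteq C$ is closed and locally positive and $\lambda(C\setminus D)<a$, then $S^D$ has no $c$-compressible member.
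\item[(B)] If $Z\subseteq C$ is closed, $\lambda(C\setminus Z)<a$, $\delta>0$ and $R'$ is allowed, then $D\cup R'$ is good for some closed $D\subseteq Z$ with $\lambda(Z\setminus D)\le\delta$.
\end{itemize}

Fix a rational $\eta>0$ with $50\eta<a$, and a clopen $E\supseteq C$ with $\lambda(E\setminus C)\le\eta$. Let $\mcal K$ be the class of martingales $u$ with $u(\bot)\le\eta$. It contains $u_C(\sigma)=\lambda(E\setminus C\,|\,\sigma)$.

\begin{definition}\label{defunav}
A level set $F$ \emph{serves} $(u,V)$ if
\[
[F]\subseteq E,\qquad\lambda(E\setminus[F])\le50\eta,\qquad u<1\text{ on }F,\qquad S^F\cap V\ne\emptyset .
\]
A finite set $V$ of strings is \emph{unavoidable} if, for each $u\in\mcal K$, some level set serves $(u,V)$.
\end{definition}

This notion depends on $\Gamma,E,\eta,R$, but not on $C$. By effective compactness it is a $\Sigma^0_1$ relation of $V$ and $R$.

\begin{lemma}\label{lemunav}
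Every unavoidable set has a member that is not $c$-compressible.
\end{lemma}
\begin{proof}
Let $F$, of height $m$, serve $(u_C,V)$. Then $C$ has positive measure above each member of $F$. So $D=C\cap[F]$ is locally positive, $D\uhr_m=F$, and $\lambda(C\setminus D)<a$. Apply (A).
\end{proof}

To reach a contradiction, we construct unavoidable sets $V$ with $\|V\|$ small.

\subsection{Building an unavoidable set in rounds}

We use one round for each string of some length $\ell$. Any $u\in\mcal K$ removes little measure in most rounds, so it is enough to hit $V$ in one such round.

For $u\in\mcal K$ put $\hat u=u+u_C$ and $Z(u)=\{x\in E:\forall t\ \hat u(x\uhr_t)<1/4\}$. A level set $F$ is \emph{safe} for $u$ if $[F]\subseteq E$ and $\hat u<1/4$ on all prefixes of members of $F$. This is an open condition on $u$.

The set $Z(u)$ is closed. It is contained in $C$, since $u_C$ reaches $1$ along every point of $E\setminus C$. Kolmogorov's inequality gives
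\begin{equation}\label{eqsafe}
\lambda(E\setminus Z(u))\le8\eta,\qquad\lambda(Z(u)|\rho)>0\ \text{ if $\rho\in F$ and $F$ is safe for $u$.}
\end{equation}

Fix an integer $k\ge1$. A number $m$ is \emph{$\ell$-initial} if every $u\in\mcal K$ has a safe level set $F$ of height at most $m$ with $\lambda(E\setminus[F])\le18\eta$ and $|B^F\cap2^\ell|>8k$.

A \emph{$(\sigma,m)$-state} is a level set $F$ of height $m$ such that $[F]\subseteq E$, $\lambda(E\setminus[F])\le26\eta$, $u_C<1/4$ on $F$, and $\sigma\in B^F$. For such an $F$, let $\mcal K_F$ be the compact class of martingales $v$ with $v(\bot)\le\eta/k$ and $v\le1/2$ on $F$. For $v\in\mcal K_F$ put $Z_v=\{x\in C\cap[F]:\forall t\ge m\ v(x\uhr_t)<1\}$. By Kolmogorov's inequality,
\begin{equation}\label{eqZv}
\lambda(Z_v|\rho)\ge1/4\ \text{ for }\rho\in F,\qquad\lambda\big((C\cap[F])\setminus Z_v\big)\le\eta/k .
\end{equation}

A finite set $W$ \emph{wins at $F$} if, for each $v\in\mcal K_F$, some level set $F'$ of height at least $m$ with $[F']\subseteq[F]$ serves $(v,W)$. It is \emph{$(\sigma,m)$-winning} if it wins at all $(\sigma,m)$-states. In that case finitely many $F'$ suffice, by compactness. Any $m'>m$ that bounds their heights is a \emph{horizon} for $W$.

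\begin{lemma}\label{lemrounds}
Let $\sigma_0,\dots,\sigma_{L-1}$ list the strings of length $\ell$. Suppose that $m_0$ is $\ell$-initial and that each $W_i$ is $(\sigma_i,m_i)$-winning with horizon $m_{i+1}$. Then $\bigcup_{i<L}W_i$ is unavoidable.
\end{lemma}
\begin{proof}
Fix $u\in\mcal K$, and take $F$ as in the definition of $\ell$-initial. Let $F_i$ consist of the strings of length $m_i$ that extend a member of $F$ and have $\hat u<1/4$ on all prefixes. Every string has a child on which $\hat u$ is no larger. So each member of $F$ has an extension in $F_i$, and $B^F\subseteq B^{F_i}$. Also $[F_i]\supseteq[F]\cap Z(u)$, whence $\lambda(E\setminus[F_i])\le26\eta$.

The sets $[F_i]\setminus[F_{i+1}]$ are disjoint subsets of $E\setminus Z(u)$. By \eqref{eqsafe}, at most $8k$ of them have measure greater than $\eta/k$. So there is $i$ with $\sigma_i\in B^F$ and $\lambda([F_i]\setminus[F_{i+1}])\le\eta/k$. Then $F_i$ is a $(\sigma_i,m_i)$-state. Put
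\[
H=\{x\in[F_i]:\exists t\le m_{i+1}\ \hat u(x\uhr_t)\ge1/2\},\qquad v(\rho)=\lambda(H|\rho).
\]
Since $H\subseteq[F_i]\setminus[F_{i+1}]$, we have $v(\bot)\le\eta/k$. By Kolmogorov's inequality, $v\le1/2$ on $F_i$. Hence some $F'$ of height at most $m_{i+1}$ with $[F']\subseteq[F_i]$ serves $(v,W_i)$. If some $\rho\in F'$ had $u(\rho)\ge1$, then $[\rho]\subseteq H$ and $v(\rho)=1$, which is impossible. So $F'$ serves $(u,W_i)$.
\end{proof}

\subsection{Proof of Lemma \ref{lemforce} for part (1)}

Fix $e\ge1$. Choose $k$ with $(1-2^{-e})^k<q$, and then $\ell$ with $q2^\ell>8k$.

For $u\in\mcal K$, apply (B) to $Z(u)$ with $\delta=\eta$ to get a good set $D$. For large $h$, the level set $F=D\uhr_h$ is safe for $u$, and it satisfies $\lambda(E\setminus[F])\le9\eta$ and $|B^F\cap2^\ell|>8k$. Safety is open and $\mcal K$ is compact, so there is an $\ell$-initial number $m_0$.

We claim that for all $\sigma\in2^\ell$ and all $m$, there is a $(\sigma,m)$-winning set $W$ with $\|W\|=2^{-\ell-e}$. Let $n$ exceed the sum of $k4^{|F|}$ over all $(\sigma,m)$-states $F$. For $j<n$, let $W^j$ consist of the strings $\sigma\tau_0\cdots\tau_{n-1}$ such that all $\tau_i$ have length $e$ and $\tau_j=0^e$. It suffices to show that, for each state $F$, fewer than $k4^{|F|}$ of the sets $W^j$ fail to win at $F$.

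Suppose otherwise, and choose a witness $v_j\in\mcal K_F$ for each failing $j$. Pick points $x_\rho\in[\rho]$, for $\rho\in F$, uniformly and independently. By \eqref{eqZv}, the expected number of failing $j$ for which $Z_{v_j}$ contains all these points is at least $k$. So there is a set $J$ of $k$ failing indices such that $Z=\bigcap_{j\in J}Z_{v_j}$ has positive measure above each $\rho\in F$. By \eqref{eqZv} again, $\lambda(E\setminus Z)\le28\eta$.

Now (B), with $\delta$ small, gives a good $D\subseteq Z$ with $D\uhr_m=F$ and $\lambda(E\setminus D)\le29\eta$. We have $\sigma\in B^F\subseteq B^D$. The sets $W^j$ with $j\in J$ omit only a fraction $(1-2^{-e})^k<q$ of the extensions of $\sigma$ of length $\ell+en$. So $S^D$ meets $W^j$ for some $j\in J$. For large $t$, the level set $D\uhr_t$ then serves $(v_j,W^j)$, contrary to the choice of $v_j$. This proves the claim.

Apply the claim successively to the strings of length $\ell$. Lemma \ref{lemrounds} yields an unavoidable $V$ with $\|V\|=2^{-e}$. Since $R$ is empty, the unavoidable sets form a c.e.\ family. As $e$ was arbitrary, Lemma \ref{lemKC} contradicts Lemma \ref{lemunav}.\qed

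\subsection{Typical tuples}\label{sectyp}

In part (2), unavoidability is only c.e.\ in $R$. We remove this dependence by choosing $V$ at random.

Let $b\ge2$, let $\sigma_0,\dots,\sigma_{L-1}$ list $2^\ell$ in lexicographic order, and let $\ell_0,\dots,\ell_{L-1}\ge\ell$. For each $i$, put each extension of $\sigma_i$ of length $\ell_i$ into $V$ with probability $1/b$, all independently. Then $\mathbb E\|V\|=1/b$. Given $\Gamma,E,\eta$ and any tuple $R$, let $p(R;b,\ell,\ell_0,\dots,\ell_{L-1})$ be the probability that $V$ is unavoidable for $R$ in the sense of Definition \ref{defunav}.

Call $R$ \emph{exceptional} if there are $\Gamma$, $c$, a clopen $E$ and a rational $\eta>0$ such that:
\begin{itemize}
\item[(i)] every set unavoidable for $R$ has a member that is not $c$-compressible;
\item[(ii)] for all $b\ge2$,
\[
\liminf_{\ell}\ \liminf_{\ell_0}\cdots\liminf_{\ell_{L-1}}\ p(R;b,\ell,\ell_0,\dots,\ell_{L-1})=1 .
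\]
\end{itemize}

\begin{lemma}\label{lemnull}
For each $r\ge0$, the exceptional $r$-tuples form a Borel null set. For $r=0$, this means that the empty tuple is not exceptional.
\end{lemma}
\begin{proof}
There are countably many choices of $\Gamma,c,E,\eta$, so fix one. The set $\mcal A$ of $r$-tuples satisfying (i) and (ii) is Borel. Suppose it has positive measure, and take a basic clopen set $I\subseteq(2^\omega)^r$ in which its relative measure exceeds $3/4$. Let $O_V$ be the set of tuples for which $V$ is unavoidable. These sets are uniformly $\Sigma^0_1$. So the family $\mcal V$ of those $V$ for which $O_V$ has relative measure greater than $1/2$ in $I$ is c.e.

Fix $b$. Applying Fatou's lemma to each $\liminf$ in turn, we find $\ell,\ell_0,\dots,\ell_{L-1}$ for which the average of $p$ over $I$ exceeds $3/4$. That is, the expected relative measure of $O_V$ in $I$ exceeds $3/4$. Since $\mathbb P(\|V\|>4/b)\le1/4$, some $V\in\mcal V$ has $\|V\|\le4/b$.

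By Lemma \ref{lemKC}, some $V\in\mcal V$ contains only $c$-compressible strings. But $O_V$ meets $\mcal A$, contrary to (i).
\end{proof}

Call $R$ \emph{typical} if, for each $j\ge0$, almost no extension of $R$ by $j$ reals is exceptional. In particular a typical tuple is not exceptional. The two properties stated in Section \ref{secframe} follow from Lemma \ref{lemnull} and Fubini's theorem.

\subsection{A random set meets an intersecting family}

Bounds of the following kind are known for multiply intersecting families (see \cite{DGKR}). We derive one from Talagrand's inequality \cite[Theorem 3.1.1]{Ta}. It states that if $\mathbb P$ is a product measure on $\{0,1\}^I$ with $I$ finite, $\mathbb P(A)>0$, and
\[
d(x)=\min_{y,z\in A}|\{i:x_i\notin\{y_i,z_i\}\}|,
\]
then $\mathbb E\,2^d\le\mathbb P(A)^{-2}$.

\begin{lemma}\label{lemint}
Let $\mcal O$ be a family of subsets of a finite set $I$, any $2b$ of which (repetitions allowed) have at least $N$ common elements. Let $W$ contain each element of $I$ independently with probability $1/b$. Then $W$ is disjoint from some member of $\mcal O$ with probability at most $2^{-N/(2b)}$.
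\end{lemma}
\begin{proof}
Let $A$ be the event in question, and suppose that $\gamma=\mathbb P(A)>0$. By Talagrand's and Jensen's inequalities, $\mathbb Ed\le2\log_2(1/\gamma)$. Partition $I$ into $b$ parts by colouring its elements uniformly and independently. Each part is distributed as $W$. So for some partition, the values of $d$ on the parts sum to at most $2b\log_2(1/\gamma)$.

Hence $2b$ sets from $A$ cover all but at most $2b\log_2(1/\gamma)$ elements of $I$. Each of them is disjoint from a member of $\mcal O$, and the common elements of these members are uncovered. Thus $N\le2b\log_2(1/\gamma)$.
\end{proof}

\subsection{Proof of Lemma \ref{lemforce} for part (2)}

We show that $R$ is exceptional, which contradicts its being typical. Recall that now $B=S$. For a level set $F$ of height $t$, we write $F\cup R'$ for $F\cup(R'\uhr_t)$.

\begin{lemma}\label{lemgrow}
Let $R'$ be allowed, and let $E'\subseteq E$ be clopen with $\lambda(E\setminus E')\le26\eta$. Suppose that $\sigma\in S^{D\cup R'}$ whenever $D\subseteq E'$ is closed and $D\cup R'$ is good. Then for each $N$, the following holds for all large $\ell$. Every $u\in\mcal K$ has safe level sets $F$, of arbitrarily large height, such that $[F]\subseteq E'$, $\lambda(E'\setminus[F])\le18\eta$, and $S^{F\cup R'}$ contains $N$ extensions of $\sigma$ of length $\ell$.
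\end{lemma}
\begin{proof}
For $u\in\mcal K$, apply (B) to $E'\cap Z(u)$ with $\delta=\eta$. The resulting tree $S^{D\cup R'}$ is perfect and contains $\sigma$. So it contains $N$ extensions of $\sigma$ of some common length. For large $h$, the level set $F_0=D\uhr_h$ is safe for $u$, we have $[F_0]\subseteq E'$ and $\lambda(E'\setminus[F_0])\le9\eta$, and these $N$ strings are in $S^{F_0\cup R'}$. By compactness there are finitely many such $F_0$ such that each $u\in\mcal K$ has a safe one among them. Let $\ell$ be at least as large as all the corresponding common lengths.

Given $u$, take such an $F_0$ that is safe for $u$, say of height $h$. The set $Z=[F_0]\cap Z(u)$ satisfies $\lambda(E'\setminus Z)\le17\eta$, and so $\lambda(C\setminus Z)\le43\eta<a$. By \eqref{eqsafe}, $Z$ has positive measure above each member of $F_0$. Thus (B) gives $D\subseteq Z$ such that $D\uhr_h=F_0$, $\lambda(E'\setminus D)\le18\eta$ and $D\cup R'$ is good. The perfect tree $S^{D\cup R'}$ contains the $N$ strings, and hence an extension of length $\ell$ of each. Take $F=D\uhr_t$ for any large $t$.
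\end{proof}

Fix $b\ge2$ and put $k=2b$.

\begin{lemma}\label{lemwin}
Fix $\sigma$ and $m$. Let $W$ contain each extension of $\sigma$ of length $\ell'$ independently with probability $1/b$. The probability that $W$ is $(\sigma,m)$-winning tends to $1$ as $\ell'\to\infty$.
\end{lemma}
\begin{proof}
There are finitely many states, so it suffices to treat one state $F$. Give $\prod_{\rho\in F}[\rho]$ the uniform product probability, and let $\Omega$ be the set of its tuples that lie in $C$. For $R'\in\Omega$ and $v\in\mcal K_F$, let $O(R',v)$ be the set of extensions of $\sigma$ of length $\ell'$ that belong to $S^{F'\cup R'}$ for some level set $F'$ of height at least $m$ with
\begin{equation}\label{eqF}
[F']\subseteq[F],\qquad\lambda(E\setminus[F'])\le50\eta,\qquad v<1\text{ on }F'.
\end{equation}
Say that $(R',W)$ \emph{fails} if $W$ is disjoint from $O(R',v)$ for some $v\in\mcal K_F$. For fixed $W$ this is a closed condition on $R'$, since $\mcal K_F$ is compact.

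Almost every $R'\in\Omega$ is allowed; fix such a tuple. It has a point above each member of $F$, so $(D\cup R')\uhr_m=F$ for all $D\subseteq[F]$. As $\sigma\in S^F$, Lemma \ref{lemgrow} applies with $E'=[F]$. If $v_1,\dots,v_k\in\mcal K_F$, then $u=v_1+\dots+v_k$ belongs to $\mcal K$. The level sets that the lemma gives for $u$ satisfy \eqref{eqF} for each $v_j$. So for every $N$ and all large $\ell'$, any $k$ of the sets $O(R',v)$ have $N$ common elements. By Lemma \ref{lemint}, the probability that $(R',W)$ fails tends to $0$.

By dominated convergence and Fubini's theorem, the expected measure of $\{R'\in\Omega:(R',W)\text{ fails}\}$ tends to $0$. So, with probability tending to $1$, this measure is less than $4^{-|F|}$. We show that every such $W$ wins at $F$.

Let $v\in\mcal K_F$. By \eqref{eqZv}, the tuples contained in $Z_v$ have measure at least $4^{-|F|}$. Choose one, $R'$, such that $(R',W)$ does not fail. Then $S^{F'\cup R'}$ meets $W$ for some $F'$ as in \eqref{eqF}. Since $R'\subseteq Z_v$, the level set $F'\cup R'$ also satisfies \eqref{eqF}, and so it serves $(v,W)$.
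\end{proof}

Apply Lemma \ref{lemgrow} with $R'$ empty, $E'=E$, $\sigma=\bot$ and $N=8k+1$. Together with compactness, it gives an $\ell$-initial number $m_0$ for each large $\ell$. Fix such an $\ell$ and let $\gamma>0$. Let $W_i$ be the part above $\sigma_i$ of the random set $V$ of Section \ref{sectyp}.

Suppose that $m_i$ has been defined. By Lemma \ref{lemwin}, for all large $\ell_i$ the set $W_i$ is $(\sigma_i,m_i)$-winning with probability at least $1-\gamma/L$. For each such $\ell_i$, let $m_{i+1}$ be a common horizon for the finitely many $(\sigma_i,m_i)$-winning subsets of $2^{\ell_i}$. By Lemma \ref{lemrounds}, every sequence $\ell_0,\dots,\ell_{L-1}$ chosen in this way has $p\ge1-\gamma$.

This proves (ii) for $R$, and (i) is Lemma \ref{lemunav}. So $R$ is exceptional. This contradiction completes the proofs of Lemma \ref{lemforce} and Theorem \ref{thCC}.\qed

\end{document}
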